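\documentclass[10pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\abs}[1]{\lvert{#1}\rvert}
\newcommand{\norm}[2]{\|{#1}\|_{#2}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\EE}{\mathsf{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\Ccube}{\cC_{\mathrm{cube}}}
\newcommand{\Cspace}{\cC_{\mathrm{space}}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\dist}{dist}

\begin{document}
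\title[A sharp abstract Logvinenko-Sereda theorem]{A sharp dimension-free form of the abstract Logvinenko-Sereda theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We strengthen the abstract Logvinenko-Sereda type theorem of Egidi and Seelmann. The size of the covering elements is replaced by a length that is governed by their logarithmic Sobolev constant, and the resulting spectral inequality holds uniformly in the dimension. For hypercubes and the Bernstein constants of the Laplacian, the logarithm of our constant is optimal up to a universal factor, simultaneously in the dimension, the energy and the density. We also determine the optimal order in these three parameters for the Neumann Laplacian on a hypercube, and in several regimes for the Laplacian on the whole space.

The proof of the main result combines Kovrijkine's one-dimensional lemma with a needle decomposition and concentration of measure.
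\end{abstract}

\maketitle

\section{Introduction and main results}

A function with bounded Fourier support cannot keep almost all of its mass away from a set that fills a fixed portion of space everywhere. This form of the uncertainty principle is due to Panejah, Kacnel'son, and Logvinenko and Sereda, see~\cite{HJ}. It has a natural operator theoretic version. Let $H$ be a lower semibounded self-adjoint operator on $L^2(\Omega)$, where $\Omega\subset\RR^d$ is a domain, and let $\EE_H$ be its spectral family. A measurable set $\omega\subset\Omega$ is \emph{$(\gamma,\rho)$-thick in $\Omega$} if $\abs{\omega\cap Q}\ge\gamma\abs{Q}$ for every hypercube $Q=x+(0,\rho)^d\subset\Omega$. One then seeks a \emph{spectral inequality}
\begin{equation}\label{eq:spectral}
 \norm{f}{L^2(\Omega)}^2\le C\norm{f}{L^2(\omega)}^2\qquad\forall\, f\in\Ran\EE_H(\lambda).
\end{equation}
For the Laplacian on $\RR^d$, Kovrijkine~\cite{Ko} obtained
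\begin{equation}\label{eq:Kov}
 C=(K^d/\gamma)^{Kd(1+\rho\sqrt\lambda)}.
\end{equation}
Throughout, $K$ denotes a positive universal constant that may change from one occurrence to the next. We write $A\lesssim B$ for $A\le KB$, and $A\asymp B$ for $A\lesssim B\lesssim A$.

Kovrijkine's method was carried over to tori~\cite{EV} and to Hermite functions~\cite{BJP}. Egidi and Seelmann~\cite{ES} reduced it to two hypotheses. The first is that all $f\in\Ran\EE_H(\lambda)$ belong to $\bigcap_kW^{k,2}(\Omega)$ and satisfy the \emph{Bernstein-type inequalities}
\begin{equation}\label{eq:Bernstein}
 \norm{\nabla^mf}{L^2(\Omega)}^2\le C_B(m,\lambda)\norm{f}{L^2(\Omega)}^2,\quad m\in\NN_0,
 \qquad \abs{\nabla^mf}^2:=\sum_{\abs\alpha=m}\frac{m!}{\alpha!}\abs{\partial^\alpha f}^2,
\end{equation}
with $C_B>0$. The second is that $\Omega$ is covered, with overlap $\kappa$, by convex sets that contain a hypercube of side $\rho$, lie in a hyperrectangle with sides $l=(l_1,\dots,l_d)$, and have a linear image $Q'$ with $\abs{Q'}\ge\eta\operatorname{diam}(Q')^d$. Set
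\[
 h(r):=\sum_{m\in\NN_0}\sqrt{C_B(m,\lambda)}\,\frac{r^m}{m!},
\]
and let $\tau_d$ be the volume of the unit ball. Their main result~\cite[Theorem~1.2]{ES} is~\eqref{eq:spectral} with
\begin{equation}\label{eq:ES}
 C=\frac\kappa6\Bigl(\frac{24d\tau_dl_1\cdots l_d}{\gamma\eta\rho^d}\Bigr)^{2\log_2\kappa+4\log_2h(10\norm{l}{1})+5},
\end{equation}
provided that this is finite. For the Laplacian it recovers~\eqref{eq:Kov}.

The scheme has since been extended to Shubin operators~\cite{AS} and to Landau operators~\cite{PT,OT}, and quasi-analytic classes are treated in~\cite{JM}. The constants in these works depend on the dimension, and to our knowledge the correct dependence has not been identified even for the Laplacian. At low energies one can use local Poincar\'e inequalities instead, cf.~\cite{LS}.

Much more is known for polynomials on convex bodies. There the Remez inequality of Brudnyi and Ganzburg~\cite{BG} has a base linear in $d$, and Carbery and Wright~\cite{CW} and Nazarov, Sodin and Volberg~\cite{NSV1} proved dimension-free distributional inequalities by localisation. The case of analytic functions on a ball is in~\cite{NSV2}. These works are the closest predecessors of our method. However, they control the degree or the growth of the function on the scale of the diameter, and for a hypercube this scale is $\rho\sqrt d$.

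\subsection{A dimension-free Logvinenko-Sereda type theorem}
Let $\kappa\ge1$, $D\in(0,\infty)$ and $\sigma\in(0,\infty]$. An at most countable family of non-empty convex open sets $Q_j\subset\Omega$ is called a \emph{$(\kappa,D,\sigma)$-covering of $\Omega$} if
\begin{enumerate}[(i)]
 \item $1\le\sum_j\mathbf 1_{Q_j}\le\kappa$ almost everywhere in $\Omega$;
 \item each $Q_j$ has diameter at most $D$;
 \item the uniform probability measure $\mu$ on each $Q_j$ satisfies
 \begin{equation}\label{eq:LSI}
  \int g^2\log g^2\dd\mu\le2\sigma^2\int\abs{\nabla g}^2\dd\mu
 \end{equation}
 for all real $g\in W^{1,2}(Q_j)$ with $\int g^2\dd\mu=1$.
\end{enumerate}
For $\sigma=\infty$, condition~(iii) is understood to be void. Hypercubes of side $\rho$ satisfy it with $\sigma=\rho/\pi$ in every dimension, see~\cite[Chapter~5]{BGL}.

Our main result reads as follows.

\begin{thm}\label{thm:main}
Let $\{Q_j\}$ be a $(\kappa,D,\sigma)$-covering of $\Omega$, let $\gamma\in(0,1]$, and let $\omega\subset\Omega$ be measurable with $\abs{\omega\cap Q_j}\ge\gamma\abs{Q_j}$ for all $j$. Suppose that~\eqref{eq:Bernstein} holds on $\Ran\EE_H(\lambda)$, and set
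\[
 \ell:=\min\Bigl\{D,\ 7\sigma\sqrt{\kappa+\kappa\sigma^2C_B(1,\lambda)+\log(1/\gamma)}\Bigr\}.
\]
If $h(10\ell)<\infty$, then every $f\in\Ran\EE_H(\lambda)$ satisfies
\[
 \norm{f}{L^2(\Omega)}^2\le\frac{8\kappa}{\gamma}\Bigl(\frac{192\min\{p,d\}}{\gamma}\Bigr)^{p}\norm{f}{L^2(\omega)}^2,
 \qquad p:=4\log_2h(10\ell)+4.
\]
\end{thm}

\begin{rmk}
Under the hypotheses of~\cite{ES}, Theorem~\ref{thm:main} applies with $\sigma=\infty$, $D=\norm l2$ and density $\gamma\rho^d/(l_1\cdots l_d)$. Since $\eta\le2^{-d}\tau_d$ by the isodiametric inequality, our constant is at most~\eqref{eq:ES} for all $d\ge3$. The parameter $\eta$ has disappeared, the term $\log\kappa$ has left the exponent, and the base no longer grows exponentially in $d$. The main gain is that $h$ is evaluated at $10\ell$, and $\ell$ is bounded independently of the diameter.
\end{rmk}

\subsection{Optimality and applications}
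From now on, except in Section~\ref{sec:main} and the appendix, we let $\gamma\in(0,1/2]$ and $\lambda>0$, and we abbreviate
\[
 \Lambda:=\rho\sqrt\lambda,\qquad L:=\log(1/\gamma),\qquad n:=1+\Lambda\min\{\sqrt d,\Lambda+\sqrt L\}.
\]

\subsubsection{The optimal constant}
We call $\Omega$ \emph{tiled} if it is, up to a null set, a disjoint union of hypercubes $x+(0,\rho)^d\subset\Omega$. Let $\cC=\cC(d,\gamma,\Lambda)$ be the supremum of $\norm f{L^2(\Omega)}^2/\norm f{L^2(\omega)}^2$ over all tiled $\Omega\subset\RR^d$, all $(\gamma,\rho)$-thick $\omega$, and all $f\ne0$ that satisfy~\eqref{eq:Bernstein} with $C_B(m,\lambda)=\lambda^m$. Each such $f$ spans $\Ran\EE_H(\lambda)$ for $H=\lambda+1-P_f$, where $P_f$ is the orthogonal projection onto $\CC f$. Hence no theorem with these hypotheses can give a constant below $\cC$.

\begin{thm}\label{thm:optimal}
For all $d\ge1$, $\gamma\in(0,1/2]$ and $\Lambda>0$,
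\[
 \log\cC(d,\gamma,\Lambda)\asymp n\log\frac{\min\{n,d\}}{\gamma}.
\]
\end{thm}

The upper bound is Theorem~\ref{thm:main} with $\kappa=1$, $D=\rho\sqrt d$, $\sigma=\rho/\pi$ and $h(r)=\ee^{r\sqrt\lambda}$, for which $p\lesssim n$. For comparison, \eqref{eq:Kov} and~\eqref{eq:ES} give $\log\cC\lesssim d(1+\Lambda)(d+L)$.

By~\cite[Proposition~2.10]{ES}, the Dirichlet and Neumann Laplacians on products of intervals have $C_B(m,\lambda)=\lambda^m$. This yields a spectral inequality in which the dimension does not appear.

\begin{cor}\label{cor:free}
Let $\Omega\subset\RR^d$ be a product of intervals with lengths in $\rho\NN\cup\{\infty\}$, let $H$ be the Dirichlet or Neumann Laplacian on $\Omega$, and let $\omega$ be $(\gamma,\rho)$-thick in $\Omega$. Then~\eqref{eq:spectral} holds with
\[
 C=\Bigl(\frac{1+\Lambda}{\gamma}\Bigr)^{K(1+\Lambda^2+\Lambda\sqrt L)}.
\]
\end{cor}

\subsubsection{The pure Laplacian}
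The Laplacian has more structure than~\eqref{eq:Bernstein} records, so its optimal constants may be smaller than $\cC$. Let $\Ccube(d,\gamma,\Lambda)$ and $\Cspace(d,\gamma,\Lambda)$ be the smallest constants for which~\eqref{eq:spectral} holds for all $(\gamma,\rho)$-thick sets, for the Neumann Laplacian on $(0,\rho)^d$ and the Laplacian on $\RR^d$, respectively. For $\Lambda<\pi$ the spectral subspace on the hypercube consists of constants, and $\Ccube=1/\gamma$. The remaining range is settled by the next result.

\begin{thm}\label{thm:cube}
For all $d\ge1$, $\gamma\in(0,1/2]$ and $\Lambda\ge\pi$,
\[
 \log\Ccube\asymp\Lambda L+\Lambda\min\{\Lambda,\sqrt d\}\log\Theta,
 \qquad\Theta:=\min\Bigl\{\frac\Lambda\gamma,\ \ee+\frac d{\Lambda^2}\Bigr\}.
\]
\end{thm}

In particular, $\log\Ccube\asymp\Lambda(L+\sqrt d)$ at high energies, so that the contributions of density and dimension add instead of multiplying.

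\begin{thm}\label{thm:space}
\begin{enumerate}[(a)]
 \item If $L\ge\min\{\Lambda^2,d\}$ or $d\ge(1+\Lambda)^3/\gamma$, then $\log\Cspace\asymp\log\cC$. In particular, Corollary~\ref{cor:free} is the optimal dimension-free bound on $\RR^d$, up to the value of $K$.
 \item For all parameters, $\Cspace\le(K/\gamma)^{K(1+\Lambda\sqrt d)}$. If $\Lambda\ge\sqrt d$, then also $\Cspace\ge\ee^{\Lambda\sqrt d/K}$.
\end{enumerate}
\end{thm}

Thus, for fixed $\gamma$ and $\Lambda\ge\sqrt d\ge2$, Bernstein-type inequalities alone give exactly the order $\Lambda\sqrt d\log d$, while the true order for the Laplacian is $\Lambda\sqrt d$. We do not determine the order of $\log\Cspace$ outside the regimes covered by Theorem~\ref{thm:space}.

\medskip
The paper is organised as follows. Theorem~\ref{thm:main} is proved in Section~\ref{sec:main}. Section~\ref{sec:upper} contains the additional upper bounds for the Laplacian. In Section~\ref{sec:lower} we construct the examples that complete the proofs of Theorems~\ref{thm:optimal}, \ref{thm:cube} and~\ref{thm:space}. The quoted tools are stated in Appendix~\ref{sec:aux}.

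\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

We first outline the argument. Each covering element is decomposed into segments, called needles, on all of which $\omega$ has density at least $\gamma$. One Lipschitz function serves as arc length parameter on all needles at once. As is familiar from the localisation approach to isoperimetry, concentration of this function forces most needles to be effectively short. The logarithmic Sobolev inequality shows that the exceptional part carries little of the mass of $f$. On the rest we apply Kovrijkine's lemma. His distinction between good and bad cubes is made here for single points.

We shall use that, by the Cauchy-Schwarz inequality,
\begin{equation}\label{eq:CS}
 \Bigl|\sum_{\abs\alpha=m}\frac{\partial^\alpha f(x)}{\alpha!}z^\alpha\Bigr|\le\frac{\abs{\nabla^mf(x)}\,\abs z^m}{m!},\qquad z\in\CC^d.
\end{equation}

\subsection{Estimates on a needle}
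A \emph{needle} is a probability measure $\nu$ on a bounded open interval $I$ with a positive density $w$ such that $w^{1/(d-1)}$ is concave; for $d=1$ we require $w$ to be constant. Extend $w$ continuously to $\overline I$, let $W=w(t_*)$ be its maximum, and set
\[
 \chi(t):=1+W\abs{t-t_*}.
\]

\begin{lemma}\label{lem:needle}
\begin{enumerate}[(a)]
 \item We have $\nu(\chi>x)\le2\ee^{2-x}$ for $x\ge1$, and $\int\chi^p\dd\nu\le(2\min\{p,d\})^p$ for $p\ge4$.
 \item Let $g$ be analytic on $I$, let $J\subset I$ be an interval of length at most $\ell$, and let $F\subset J$ have positive measure. Suppose that the Taylor series of $g$ at $t\in J$ converges in the complex disk of radius $5\ell$ around $t$, and that its sum is bounded there by $M\abs{g(t)}$, where $M\ge2$. Then
 \[
  \abs{g(t)}^2\le\Bigl(\frac{24\chi(t)}{\nu(F)}\Bigr)^{4\log_2M}\sup_F\abs g^2.
 \]
\end{enumerate}
\end{lemma}

\begin{proof}
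(a). Write $w(t)=W\ee^{-y}$. Since $w$ is log-concave,
\[
 1\ge W\abs{t-t_*}\int_0^1\ee^{-sy}\dd s\ge\frac{W\abs{t-t_*}}{1+y}.
\]
Hence $w\le W\ee^{2-\chi}$. This gives the tail bound and $\int\chi^p\dd\nu\le2\ee^2\Gamma(p+1)\le(2p)^p$. Concavity of $w^{1/(d-1)}$ yields $1\ge W\abs I/d$, so that also $\chi\le2d$.

(b). Let $\delta$ be the supremum of $\abs{F\cap J'}/\abs{J'}$ over all intervals $J'\subset J$ with endpoint $t$. Then $\abs{F\cap[t-s,t+s]}\le2\delta s$ for all $s>0$. For $0<y<W$, the set $\{w>y\}$ is an interval with $t_*$ in its closure. It therefore lies in $[t-s,t+s]$ with $s=\abs{t-t_*}+\abs{\{w>y\}}$, and
\[
 \nu(F)=\int_0^W\abs{F\cap\{w>y\}}\dd y\le2\delta\chi(t).
\]
We may assume $g(t)\neq0$. By the identity theorem, the Taylor series represents $g$ on $J$. Lemma~\ref{lem:Kov}, applied to $z\mapsto g(t\pm\abs{J'}z)/g(t)$ and optimised over $J'$, gives $\abs{g(t)}\le(12/\delta)^{2\log_2M}\sup_F\abs g$.
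\end{proof}

\subsection{The local estimate}

\begin{lemma}\label{lem:local}
Let $Q$ be an element of a $(\kappa,D,\sigma)$-covering, and let $\abs{\omega\cap Q}\ge\gamma\abs Q$ with $0<\gamma<1$. Let $f\in W^{1,2}(Q)$ be analytic, let $M\ge2$ and $\ell>0$, and let $G\subset Q$ be a Borel set on which
\begin{equation}\label{eq:good}
 \sum_{m\in\NN_0}\abs{\nabla^mf}\frac{(5\ell)^m}{m!}\le M\abs f.
\end{equation}
Set $p=4\log_2M$ and $A=\frac4\gamma(192\min\{p,d\}/\gamma)^p$. If $\ell\ge D$, then $\norm f{L^2(G)}^2\le A\norm f{L^2(\omega\cap Q)}^2$. If $\beta:=\ell^2/(8\sigma^2)-\log(6/\gamma)>0$, then
\[
 \norm f{L^2(G)}^2\le A\norm f{L^2(\omega\cap Q)}^2+\frac{2\sigma^2\norm{\nabla f}{L^2(Q)}^2+\norm f{L^2(Q)}^2}{\beta}.
\]
\end{lemma}

\begin{proof}
Let $\mu$ be the uniform probability measure on $Q$. Choose a Borel set $E\subset\omega\cap Q$ with $\mu(E)=\gamma$. Let $u$ and $\mu=\int\mu_I\dd\mathbb P(I)$ be given by Lemma~\ref{lem:Klartag}, and normalise $\int u\dd\mu=0$.

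Suppose that an interval $J\subset I$ of length at most $\ell$ satisfies $\mu_I(E\cap J)\ge\gamma/2$. By Chebyshev's inequality, the set
\[
 F:=\Bigl\{x\in E\cap J\colon\abs{f(x)}^2\le\frac4\gamma\int_E\abs f^2\dd\mu_I\Bigr\}
\]
has $\mu_I(F)\ge\gamma/4$. By~\eqref{eq:CS} and~\eqref{eq:good}, Lemma~\ref{lem:needle}\,(b) applies to $f|_I$ at every point of $G\cap J$. Integrating and using part~(a), we obtain
\begin{equation}\label{eq:onneedle}
 \int_{G\cap J}\abs f^2\dd\mu_I\le\frac4\gamma\Bigl(\frac{96}\gamma\Bigr)^p\int\chi^p\dd\mu_I\int_E\abs f^2\dd\mu_I\le A\int_E\abs f^2\dd\mu_I.
\end{equation}
If $\ell\ge D$, we take $J=I$ and integrate with respect to $\mathbb P$.

Now let $\beta>0$. Call $I$ \emph{long} if $\mu_I(\abs u>\ell/2)>\gamma/2$, and let $X$ be the union of $\{\abs u>\ell/2\}$ and all long needles. If $I$ is not long, then~\eqref{eq:onneedle} applies to $J=I\cap\{\abs u\le\ell/2\}$, because $u$ is an arc length parameter on $I$. Thus
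\[
 \norm f{L^2(G\setminus X)}^2\le A\norm f{L^2(\omega\cap Q)}^2.
\]
By~\eqref{eq:Herbst} and Markov's inequality,
\[
 \mu(X)\le\Bigl(1+\frac2\gamma\Bigr)\cdot2\ee^{-\ell^2/(8\sigma^2)}\le\ee^{-\beta}.
\]
For $f\neq0$, let $\nu$ be the probability measure proportional to $\abs f^2\mu$. We apply~\eqref{eq:entropy} to $\beta\mathbf 1_X$, and~\eqref{eq:LSI} to a multiple of $\abs f$. This gives
\[
 \beta\nu(X)\le\Ent(\nu)+\log2\le2\sigma^2\frac{\norm{\nabla f}{L^2(Q)}^2}{\norm f{L^2(Q)}^2}+1,
\]
which bounds the contribution of $X$ as claimed.
\end{proof}

\subsection{Good and bad points}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume that $\gamma<1$ and $\norm f{L^2(\Omega)}=1$, so that $C_B(0,\lambda)\ge1$. Since $h(10\ell)<\infty$, the function $f$ is analytic in $\Omega$ by~\cite[Lemma~3.2]{ES}. Call $x\in\Omega$ \emph{good} if
\[
 \abs{\nabla^mf(x)}^2\le4^{m+1}C_B(m,\lambda)\abs{f(x)}^2\qquad\text{for all }m\ge1,
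\]
and let $G$ be the set of good points. By~\eqref{eq:Bernstein},
\[
 \norm f{L^2(\Omega\setminus G)}^2\le\sum_{m\ge1}\frac{\norm{\nabla^mf}{L^2(\Omega)}^2}{4^{m+1}C_B(m,\lambda)}\le\frac1{12}.
\]
On $G$, inequality~\eqref{eq:good} holds with $M=2h(10\ell)$, so Lemma~\ref{lem:local} applies to each $G\cap Q_j$. If $\ell=D$, there is no error term. If $\ell<D$, the definition of $\ell$ gives $\beta\ge3\kappa(1+2\sigma^2C_B(1,\lambda))$, and the error terms sum to at most $1/3$. In both cases, summation over $j$ yields
\[
 \frac{11}{12}\le\kappa A\norm f{L^2(\omega)}^2+\frac13.
\]
Hence $1\le2\kappa A\norm f{L^2(\omega)}^2$, which is the claim.
\end{proof}

\section{Upper bounds for the pure Laplacian}\label{sec:upper}

By scaling, we assume $\rho=1$ from now on.

\subsection{The hypercube}
Let $\mu$ be the Haar probability measure on $\TT^d=(\RR/2\pi\ZZ)^d$. In this subsection, $L^2$-norms and entropies refer to $\mu$. For $r\ge1$, let $\cT_d$ be the space of trigonometric polynomials with frequencies in $\{\xi\in\ZZ^d\colon\abs\xi\le r\}$. Even reflection and dilation map the Neumann spectral subspace into $\cT_d$ with $r=\Lambda/\pi$, and they map $\omega$ to a set $E$ with $\mu(E)\ge\gamma$. We prove two estimates in this setting.

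\begin{prop}\label{prop:torus}
For $0\ne f\in\cT_d$ and $\mu(E)\ge\gamma$, the quantity $\log\bigl(\norm f{L^2(\TT^d)}^2/\norm f{L^2(E)}^2\bigr)$ is at most
\[
 \text{(a)}\quad K\Bigl(rL+r\min\{r,\sqrt d\}\log\Bigl(\ee+\frac d{r^2}\Bigr)\Bigr),
 \qquad\text{(b)}\quad Kr^2\log\frac{2r}\gamma.
\]
\end{prop}

Treating one variable after another, as in Mahler's inequality~\cite{Ma}, costs $Kr$ per variable. For~(a) we instead integrate out each variable only with probability $1/2$. The variables that are left over acquire a weight, and all these weights are removed in one step. The following lemma, a form of the two-constants theorem, treats a single variable.

\begin{lemma}\label{lem:one}
Let $P(t)=\sum_{\abs k\le r}P_k\ee^{ikt}\not\equiv0$ have coefficients in a finite-dimensional complex normed space, and set $\norm Ps=\sum_k\|P_k\|\ee^{s\abs k}$. With $R=288\pi$, every probability measure $\nu$ on $\TT$ with bounded density satisfies
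\[
 2\log\norm P0\le\int\log\|P(t)\|\dd\nu(t)+\log\norm PR+Rr\Ent(\nu).
\]
\end{lemma}

\begin{proof}
Normalise $\norm P0=1$, and set $N=\log\norm P{8\pi}$. Then $N\le8\pi r$, and $36N\le\log\norm PR$ by convexity of $s\mapsto\log\norm Ps$. It therefore suffices to show that
\begin{equation}\label{eq:one}
 -\int\log\|P(t)\|\dd\nu(t)\le36N+12N\Ent(\nu).
\end{equation}
Jensen's inequality gives $N\ge8\pi\sum_k\abs k\|P_k\|\ge8\pi\varepsilon$, where $\varepsilon=\sum_{k\ne0}\|P_k\|$. If $\varepsilon\le1/4$, then $\|P(t)\|\ge1-2\varepsilon\ge\ee^{-4\varepsilon}$ for all $t$, and~\eqref{eq:one} follows.

Otherwise $N\ge2\pi$ and $\sum_{\abs k>N}\|P_k\|\le1/2$. Some coefficient then has norm at least $1/(4N+2)\ge\ee^{-N}$, so $\|P(t_0)\|\ge\ee^{-N}$ for some $t_0$. Let $\psi$ be a functional of norm one with $\psi(P(t_0))=\|P(t_0)\|$. Lemma~\ref{lem:Kov} applies to $z\mapsto\psi(P(t_0+2\pi z))/\|P(t_0)\|$ with $M=\ee^{2N}$ and gives
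\[
 \mu(\|P(\cdot)\|\le s)\le12(s\ee^N)^{1/(6N)}\le15s^{1/(6N)}.
\]
Hence $\int\|P(t)\|^{-1/(12N)}\dd\mu\le16$, and~\eqref{eq:one} follows from~\eqref{eq:entropy}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:torus}\,(a)]
For a trigonometric polynomial $g$ and a subset $T$ of its variables, set
\[
 \norm gT:=\sum_\xi\abs{\hat g(\xi)}\exp\Bigl(R\sum_{j\in T}\abs{\xi_j}\Bigr).
\]
Let $\Gamma(d)$ be the smallest constant such that
\begin{equation}\label{eq:Gamma}
 \log\norm f\emptyset\le\int\log\abs f\dd\nu+Rr\Ent(\nu)+\Gamma(d)
\end{equation}
for all $0\ne f\in\cT_d$ and all probability measures $\nu$ with bounded density. We write $\nu_S$ for the marginal in the variables $x_S=(x_j)_{j\in S}$. We shall use the chain rule: for $S\subset S'$, the difference $\Ent(\nu_{S'})-\Ent(\nu_S)$ is the mean entropy of the conditional law of $x_{S'\setminus S}$ given $x_S$. Since $\log\norm PR\le\log\norm P0+Rr$, applying Lemma~\ref{lem:one} in each variable in turn gives $\Gamma(d)\le Rrd$.

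To improve this, let $T\subset\{1,\dots,j\}$ and $S=\{1,\dots,j\}\setminus T$, and define
\[
 V_j(T):=\int\log\norm{f(x_S,\cdot)}T\dd\nu_S+Rr\Ent(\nu_S).
\]
For fixed $x_S$, regard $f(x_S,\cdot)$ as a polynomial in $x_{j+1}$ whose coefficients are polynomials in the remaining variables, normed by $\norm\cdot T$. Apply Lemma~\ref{lem:one} with the conditional law of $x_{j+1}$ given $x_S$, and integrate over $x_S$. By the chain rule,
\[
 2V_j(T)\le V_{j+1}(T)+V_{j+1}(T\cup\{j+1\}).
\]
Consequently $\log\norm f\emptyset=V_0(\emptyset)\le2^{-d}\sum_TV_d(T)$.

The frequencies of $f$ are integer vectors of length at most $r$. Hence $\sum_{j\in T}\abs{\xi_j}\le\varphi(\#T)$, where $\varphi(t):=\min\{r^2,r\sqrt t\}$. We use this to remove the weight in $V_d(T)$, and then apply~\eqref{eq:Gamma} to $f(x_S,\cdot)\in\cT_{\#T}$ and the conditional law of $x_T$. This yields
\[
 V_d(T)\le R\varphi(\#T)+\Gamma(\#T)+\int\log\abs f\dd\nu+Rr\Ent(\nu).
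\]
If $B_k$ is binomially distributed with parameters $d$ and $2^{-k}$, we conclude that $\Gamma(d)\le\mathbb E[R\varphi(B_1)+\Gamma(B_1)]$. We iterate this. Since $\varphi$ is concave and $\mathbb E\Gamma(B_k)\le Rrd2^{-k}\to0$,
\[
 \Gamma(d)\le R\sum_{k\ge1}\varphi(2^{-k}d)\lesssim r\min\{r,\sqrt d\}\log\Bigl(\ee+\frac d{r^2}\Bigr).
\]
Finally, take $\nu=\mathbf 1_E\mu/\mu(E)$ in~\eqref{eq:Gamma}. The claim follows from $\Ent(\nu)\le L$, from $\norm f{L^2(\TT^d)}\le\norm f\emptyset$, and from Jensen's inequality $2\int\log\abs f\dd\nu\le\log(\norm f{L^2(E)}^2/\gamma)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:torus}\,(b)]
We begin with one variable. Let $P\ge0$ be a trigonometric polynomial of degree at most $2r$ whose mean exceeds $\theta>0$. Apart from finitely many points, $\{P\le\theta\}$ is a finite union of arcs $J$ with $\max_JP=\theta$. Lemma~\ref{lem:Naz} gives $\abs{J\cap\{P\le s\theta\}}\le Ks^{1/(4r)}\abs J$. Hence there is a universal $K_1\ge1$ with
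\begin{equation}\label{eq:overshoot}
 \int_{\{P\le\theta\}}P^{-\beta}\dd\mu\le K_1\theta^{-\beta}\mu(P\le\theta),\qquad0<\beta\le\frac1{8r}.
\end{equation}

Set $\gamma_0=1/(8K_1r)$. By Parseval's identity, elements of $\cT_d$ satisfy~\eqref{eq:Bernstein} on $(0,2\pi)^d$ with $C_B=r^{2m}$. The upper bound in Theorem~\ref{thm:optimal} gives $\log\cC(d,\gamma_0,2\pi r)\lesssim r^2\log(2r)$. There is thus a universal $K_2\ge8$ such that, with
\[
 \beta:=\frac1{K_2r^2},\qquad\theta:=(2r)^{-1/\beta},
\]
we have $\mu(\abs f^2\le2\theta)\le\gamma_0$ for all $d$ and all $f\in\cT_d$ of norm one.

We claim that $\int\abs f^{-2\beta}\dd\mu\le4r$ for all such $f$, and we argue by induction on $d$. The case $d=0$ is trivial. Let $m_j(x_1,\dots,x_j)$ be the mean of $\abs f^2$ over the last $d-j$ variables. Let $B_j$ be the set on which $j$ is the first index with $m_j\le\theta$, and let $B=B_1\cup\dots\cup B_d$. On at least half of each $B_j$ we have $\abs f^2\le2\theta$, by Markov's inequality. Thus $\mu(B)\le2\gamma_0$.

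Apply the induction hypothesis in the last $d-j$ variables, and then~\eqref{eq:overshoot} to $x_j\mapsto m_j$, whose mean is $m_{j-1}>\theta$. This gives
\[
 \int_{B_j}\abs f^{-2\beta}\dd\mu\le4r\int_{B_j}m_j^{-\beta}\dd\mu\le8K_1r^2\mu(B_j).
\]
Outside $B$ we have $\abs f^{-2\beta}\le2r$. The whole integral is therefore at most $2r+16K_1r^2\gamma_0=4r$, which proves the claim. By Jensen's inequality, $\norm f{L^2(E)}^2\ge\gamma(4r/\gamma)^{-1/\beta}$.
\end{proof}

\subsection{The whole space}
The random elimination of variables also works on $\RR^d$ if one uses geometric means.

\begin{prop}\label{prop:space}
We have $\Cspace\le(K/\gamma)^{K(1+\Lambda\sqrt d)}$.
\end{prop}

\begin{proof}
Let $\norm f{L^2(\RR^d)}=1$, with $\hat f$ supported in the ball of radius $\Lambda$. Set $Q=(-\frac12,\frac12)^d$ and $m(a)=\exp\int_Q\log\abs{f(a+x)}^2\dd x$.

\emph{Step 1.} There are a universal $R$ and a probability measure $\varsigma$ on the circle $\abs z=R$ such that every subharmonic function $v$ on $\CC$ satisfies
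\begin{equation}\label{eq:Jensen}
 2v(0)\le\int_{-1/2}^{1/2}v(t)\dd t+\int v\dd\varsigma.
\end{equation}
Indeed, let $\varpi_t$ and $g(t,\zeta)$ be the harmonic measure and the Green function of the disk $\abs z<R$. For large $R$ we have $\varpi_t\le2\varpi_0$ for $\abs t\le1/2$, and
\[
 \int_{-1/2}^{1/2}g(t,\zeta)\dd t\le2g(0,\zeta).
\]
For $\abs\zeta\ge2$ this is Harnack's inequality. For $\abs\zeta<2$ the left-hand side is at most $\log R+K$, while $g(0,\zeta)\ge\log(R/2)$. The Riesz representation of $v$ now gives~\eqref{eq:Jensen} with $\varsigma=2\varpi_0-\int_{-1/2}^{1/2}\varpi_t\dd t$.

\emph{Step 2.} We show that $\int m\ge\ee^{-5R\Lambda\sqrt d}$. For $U\subset\{1,\dots,d\}$ and $z\in\CC^d$, let $v_U(z)$ be the mean of $\log\abs{f(z+x)}^2$ over $\abs{x_j}<1/2$ for $j\notin U$, with $x_j=0$ for $j\in U$. The function $v_U$ is plurisubharmonic, and $Z(U):=\log\int_{\RR^d}\ee^{v_U}\le0$ by Jensen's inequality. The Poisson inequality for functions of exponential type that are bounded on the real line gives
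\[
 v_U(x+iy)\le2\Lambda\abs y+\int_\RR v_U(x+ty)\frac{\dd t}{\pi(1+t^2)}.
\]
Apply~\eqref{eq:Jensen} to $v_U$ in each variable of $U$, and then use the last inequality. With certain probability measures $\pi_T$ on $\RR^d$, we obtain
\[
 v_U\le2^{-\#U}\sum_{T\subset U}\bigl(2\Lambda R\sqrt{\#T}+\pi_T*v_T\bigr)\qquad\text{on }\RR^d.
\]
By the inequalities of H\"older and Jensen, $Z(U)\le2^{-\#U}\sum_{T\subset U}(2\Lambda R\sqrt{\#T}+Z(T))$. We iterate this $k$ times, starting from $Z(\{1,\dots,d\})=0$, and find
\[
 0\le(1-2^{-k})^dZ(\emptyset)+2\Lambda R\sum_{i\ge1}\sqrt{2^{-i}d}.
\]
Since $\ee^{Z(\emptyset)}=\int m$, the claim follows as $k\to\infty$.

\emph{Step 3.} Let $\mathcal M(a)=\sup\{\abs{f(a+z)}\colon z\in\CC^d,\ \abs z\le6\sqrt d\}$. By~\eqref{eq:CS} and Plancherel's theorem, $\norm{\mathcal M}{L^2(\RR^d)}\le\ee^{6\Lambda\sqrt d}$. With $N=1+(12+5R)\Lambda\sqrt d$, the points $a$ with $m(a)>\ee^{-N}\mathcal M(a)^2$ therefore carry at least half of $\int m$.

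Fix such a point. By Markov's inequality, the set $G=\{x\in a+Q\colon\abs{f(x)}\ge\ee^{-N}\mathcal M(a)\}$ has measure at least $1/2$. Moreover, there is a Borel set $F\subset\omega\cap(a+Q)$ of measure $\gamma/2$ on which $\abs f^2\le\frac2\gamma\norm f{L^2(\omega\cap(a+Q))}^2$. Apply Lemma~\ref{lem:Klartag} to $F$. Some needle has $\mu_I(F)=\gamma/2$ and $\mu_I(G)\ge1/2$. By Lemma~\ref{lem:needle}\,(a), it contains a point $x\in G$ at which $\chi\le5$. Part~(b) of that lemma, with $\ell=\sqrt d$ and $M=\ee^N$, gives
\[
 m(a)\le\ee^{2N}\abs{f(x)}^2\le(K/\gamma)^{KN}\norm f{L^2(\omega\cap(a+Q))}^2.
\]
Integrating over these points $a$ and using Step~2 completes the proof.
\end{proof}

\section{Lower bounds}\label{sec:lower}

We keep $\rho=1$ and set
\[
 n_1:=\Lambda\min\{\Lambda,\sqrt d\},\qquad n_2:=\Lambda\min\{\sqrt L,\sqrt d\},
\]
so that $n\le1+n_1+n_2$. Two elementary facts are used repeatedly: the mean of $\sin^{2k}$ is at least $1/(2k+1)$, and $\sin^2(\pi\varepsilon/2)\le\varepsilon$ for $0\le\varepsilon\le1/2$.

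\subsection{Periodic examples on the whole space}
Let $g\ne0$ be a trigonometric polynomial with frequencies of length at most $\Lambda/2$, and let $\omega$ be $(\gamma,1)$-thick, both periodic with respect to the same lattice. Test~\eqref{eq:spectral} with $g(x)\psi(\varepsilon x)$, where $0\ne\hat\psi\in C_c^\infty(\RR^d)$, and let $\varepsilon\to0$. This shows that $\Cspace$ is at least the mean of $\abs g^2$ divided by the mean of $\mathbf 1_\omega\abs g^2$. A $\ZZ^d$-periodic set of density $\gamma$ is $(\gamma,1)$-thick, so even reflection and dilation by $1/2$ give
\begin{equation}\label{eq:transfer}
 \cC(d,\gamma,\Lambda)\ge\Cspace(d,\gamma,\Lambda)\ge\Ccube(d,\gamma,\Lambda/4)\ge1/\gamma.
\end{equation}
The next example adapts the diagonal example of Kovrijkine~\cite{Ko}. The new point is that the number of variables is tuned to $\gamma$.

\begin{lemma}\label{lem:planes}
We have $\log\Cspace\gtrsim(1+n_2)L$.
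\end{lemma}

\begin{proof}
Let $q=\max\{1,\min\{d,\lfloor L/2\rfloor\}\}$, so that $q\asymp\min\{L,d\}$. Set $\varepsilon=\gamma$ if $q=1$, and $\varepsilon=2^q\gamma$ otherwise. In both cases $\varepsilon\le\min\{1/2,\sqrt\gamma\}$. With $s(x)=x_1+\dots+x_q$, define
\[
 \omega:=\bigl\{x\colon\dist\bigl(s(x),\tfrac q2\ZZ\bigr)\le\varepsilon q/4\bigr\}.
\]
This set is $(\gamma,1)$-thick. For $q=1$ this is clear. For $q\ge2$, take a unit hypercube and shift the first $q$ coordinates of its centre by a common amount in $[-\frac14,\frac14]$ to reach a point $a$ with $s(a)\in\frac q2\ZZ$. The box with centre $a$, whose first $q$ sides have length $1/2$ and whose other sides have length $1$, lies in the hypercube and has volume $2^{-q}$. On this box, $s-s(a)$ has a symmetric unimodal distribution on $[-q/4,q/4]$. So $\omega$ fills at least the fraction $\varepsilon$ of it.

Let $k=\lfloor\Lambda\sqrt q/(4\pi)\rfloor$ and $g=\sin^k(2\pi s/q)$. The frequencies of $g$ have length at most $\Lambda/2$, and $\abs g^2\le\varepsilon^k$ on $\omega$. Hence $\log\Cspace\ge kL/2-\log(2k+1)$. This proves the claim for large $k$, and~\eqref{eq:transfer} does so for bounded $k$.
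\end{proof}

\subsection{Powers of a linear form}

\begin{proof}[Proof of Theorem~\ref{thm:optimal}]
Only the lower bound remains. If $n_2\ge n_1$, that is, if $L\ge\min\{\Lambda^2,d\}$, then $\min\{n,d\}\le1+2L$. If $n_2<n_1$, then $n\le1+2n_1$. With $Y=\min\{1+n_1,d\}/\gamma$, it follows that
\begin{equation}\label{eq:split}
 n\log\frac{\min\{n,d\}}\gamma\lesssim(1+n_2)L+n_1\log Y,
\end{equation}
where the last term may be omitted if $n_2\ge n_1$. It may also be omitted if $n_1<64$ or $Y\le2^{32}$, because then $n_1\log Y\lesssim(1+n_2)L$. In view of Lemma~\ref{lem:planes}, it suffices to show that $\log\cC\gtrsim n_1\log Y$ when $n_1\ge64$ and $Y>2^{32}$.

Let $\Omega=(-\frac12,\frac12)^d$, $k=\lfloor n_1/64\rfloor$ and $q=\min\{k,d\}$, and set
\[
 S=\frac{x_1+\dots+x_q}{\sqrt q},\qquad f=S^k,\qquad b=\norm S{L^{2k}(\Omega)}.
\]
The set where $x_1,\dots,x_q>1/4$ has measure $4^{-q}$, so $b\ge\sqrt q/8$ and thus $k/b\le\Lambda$. For $m\le k$ we have $\abs{\nabla^mf}\le k^m\abs S^{k-m}$, and H\"older's inequality gives
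\[
 \norm{\nabla^mf}{L^2(\Omega)}\le k^mb^{k-m}\le\Lambda^m\norm f{L^2(\Omega)}.
\]
Higher derivatives vanish. The distribution of $S$ is symmetric and unimodal with variance $1/12$. Hence $\omega=\{\abs S\le2\gamma\}$ has measure at least $2\gamma\cdot\frac{11}{12}\ge\gamma$. Since $q/\gamma\ge Y/256$,
\[
 \cC\ge\Bigl(\frac b{2\gamma}\Bigr)^{2k}\ge\Bigl(\frac Y{2^{16}}\Bigr)^k\ge Y^{k/2}.\qedhere
\]
\end{proof}

\subsection{Multi-affine polynomials}
For the Laplacian we need to imitate the function $S^k$ using frequencies of length only $\pi\sqrt k$. The construction rests on the classical relation between elementary symmetric polynomials in many variables and Hermite polynomials. For integers $k\ge1$ and $b\ge k^4$, and for $x\in(0,1)^b$, set
\[
 a_j=\sqrt{2/b}\,\cos(\pi x_j),\qquad S=\sum_ja_j,\qquad V=1-\sum_ja_j^2,
\]
and
\[
 Y=\max\bigl\{\abs S,\sqrt{k\abs V},(k^4/b)^{1/6}\bigr\}.
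\]
We have $\int S^2=1$ and $\int V^2=1/(2b)$, and therefore $\int Y\le3$.

\begin{lemma}\label{lem:block}
There is a linear combination $P$ of Neumann eigenfunctions on $(0,1)^b$ with eigenvalues at most $\pi^2k$ such that $\int P^2\ge(k/6)^k$ and $\abs P\le(\ee^8Y)^k$.
\end{lemma}

\begin{proof}
Let $P$ be $k!$ times the coefficient of $z^k$ in $F(z)=\ee^{z^2/2}\prod_j(1+za_j)$. It is a combination of products of at most $k$ distinct $a_j$, and these are orthogonal eigenfunctions. The products of exactly $k$ factors contribute $k!^2\binom bkb^{-k}\ge(k/6)^k$ to $\int P^2$.

For all $w\in\CC$ we have $\log\abs{1+w}\le\operatorname{Re}(w-w^2/2)+2\abs w^3$. This follows from the Taylor series if $\abs w\le1/2$, and from $\log\abs{1+w}\le\operatorname{Re}w+\abs w^2/2$ otherwise. Thus
\[
 \log\abs{F(z)}\le\abs z\abs S+\tfrac12\abs z^2\abs V+6\abs z^3b^{-1/2},
\]
which is at most $8k$ on the circle $\abs z=k/Y$. Cauchy's estimate gives the bound on $\abs P$.
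\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cube}]
If $\Theta=\ee+d/\Lambda^2$, the upper bound is Proposition~\ref{prop:torus}\,(a). Otherwise $\Theta=\Lambda/\gamma$ and $d\ge\Lambda^2$, and it is Proposition~\ref{prop:torus}\,(b). For the lower bound, set $N=\lfloor\Lambda^2/\pi^2\rfloor\ge1$.

\emph{The term $\Lambda L$.} Take $f=\cos^k(\pi x_1)$ with $k=\lfloor\Lambda/\pi\rfloor$, and $\omega=\{\abs{x_1-1/2}\le\gamma/2\}$. This gives $\log\Ccube\ge kL-\log(2k+1)$. Together with $\Ccube\ge1/\gamma$, we obtain $\log\Ccube\gtrsim\Lambda L$.

\emph{The term $n_1$.} Let $q=\min\{N,d\}$ and $k=\lfloor\Lambda/(\pi\sqrt q)\rfloor\ge1$, so that $kq\asymp n_1$. The function $f=\prod_{j\le q}\cos^k(\pi x_j)$ lies in the spectral subspace. It satisfies $\int f^2\ge2^{-kq}$ and $\int\abs f^{1/k}=(2/\pi)^q$. The set $\omega=\{\abs f^{1/k}\le2(2/\pi)^q\}$ has measure at least $1/2$, so
\[
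 \Ccube\ge4^{-k}(\pi^2/8)^{kq}.
\]
For large $q$ this gives $\log\Ccube\gtrsim n_1$. For bounded $q$ we have $n_1\lesssim\Lambda L$, and the same conclusion holds.

It remains to show that $\log\Ccube\gtrsim N\log\Theta$ when $\Theta$ exceeds a large universal constant. Note that then $d\ge d/N\ge\Theta/2$ and $n_1=\Lambda^2\asymp N$.

\emph{The case $d\le N^8$.} Let $k=\lfloor(d/N)^{1/8}\rfloor\le N$, $b=k^4$ and $q=\lfloor N/k\rfloor$. Then $qb\le d$ and $N/2\le qk\le N$. Let $f$ be the product of $q$ copies of the function from Lemma~\ref{lem:block}, taken in disjoint groups of variables. It lies in the spectral subspace, and
\[
 \int f^2\ge(k/6)^{qk},\qquad\int\abs f^{1/k}\le(3\ee^8)^q.
\]
So $\abs f\le(6\ee^8)^{qk}$ on a set of measure at least $1/2$. This gives $\log\Ccube\ge qk\log(k/K)\gtrsim N\log\Theta$.

\emph{The case $d>N^8$.} Use Lemma~\ref{lem:block} with $k=N$ and $b=d$. Let $\delta=K_3\max\{\gamma,d^{-1/16}\}$ with a large universal $K_3$. We claim that $\omega=\{Y\le6\delta\}$ has measure at least $\gamma$. For $\delta\ge1$ this follows from $\int Y\le3$. For $\delta<1$, observe that $(k^4/b)^{1/6}\le\delta$, and that $\abs{\{k\abs V>\delta^2\}}\le d^{-1/2}$ by Chebyshev's inequality. The Berry-Esseen theorem gives $\abs{\{\abs S\le\delta\}}\ge\delta/2-Kd^{-1/2}$, which proves the claim for large $K_3$. Therefore
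\[
 \log\Ccube\ge N\log\frac N{K\delta^2}.
\]
Since $N/\delta^2\gtrsim\min\{\Lambda^2/\gamma^2,d^{1/8}\}\gtrsim\Theta^{1/8}$, the proof is complete.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:space}]
(a). We have $\Cspace\le\cC$. If $L\ge\min\{\Lambda^2,d\}$, the converse estimate follows from Lemma~\ref{lem:planes} and~\eqref{eq:split} without its last term. The same applies if $\Lambda<4\pi$, since that term is then at most $KL$. If $\Lambda\ge4\pi$ and $d\ge(1+\Lambda)^3/\gamma$, then~\eqref{eq:transfer} and Theorem~\ref{thm:cube} give $\log\Cspace\gtrsim\Lambda^2\log(\Lambda/\gamma)$, which dominates the last term in~\eqref{eq:split}. For large $d$, the resulting order is $(1+\Lambda^2+\Lambda\sqrt L)\log((1+\Lambda)/\gamma)$, as in Corollary~\ref{cor:free}.

(b). The upper bound is Proposition~\ref{prop:space}. The lower bound follows from~\eqref{eq:transfer} and Theorem~\ref{thm:cube} if $\Lambda\ge4\pi$, and from $\Cspace\ge2$ otherwise.
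\end{proof}

\appendix

\section{Auxiliary material}\label{sec:aux}

We state here the known results on which the proofs rely.

\begin{lemma}[{\cite[Lemma~1]{Ko}, in the form of \cite[Lemma~3.4]{ES}}]\label{lem:Kov}
Let $\phi$ be analytic in $\abs z<5$, with $\abs{\phi(0)}\ge1$ and $\abs\phi\le M$ in $\abs z<4$. Then every $F\subset[0,1]$ of positive measure satisfies
\[
 \sup_{[0,1]}\abs\phi\le(12/\abs F)^{2\log_2M}\sup_F\abs\phi.
\]
\end{lemma}

\begin{lemma}[{\cite[Theorems~1.2, 1.4 and~1.5]{Kl}}]\label{lem:Klartag}
Let $\mu$ be the uniform probability measure on a bounded convex open set $Q\subset\RR^d$, and let $E\subset Q$ be a Borel set with $0<\mu(E)<1$. Then there are a $1$-Lipschitz function $u$ on $Q$, a measurable partition of almost all of $Q$ into open segments $I$, and a disintegration $\mu=\int\mu_I\dd\mathbb P(I)$ into probability measures with the following properties. For $\mathbb P$-almost every $I$, the function $u$ is an arc length parameter on $I$, the measure $\mu_I$ is a needle on $I$, and $\mu_I(E)=\mu(E)$.
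\end{lemma}

This is the cited result for the function $\mathbf 1_E-\mu(E)$, which vanishes nowhere. For $d=1$ the statement is trivial.

\begin{lemma}[Tur\'an-Nazarov inequality~\cite{Na}]\label{lem:Naz}
Let $P(t)=\sum_{j=0}^kc_j\ee^{i\xi_jt}$ with real $\xi_j$. For every bounded interval $J$ and every $F\subset J$ of positive measure,
\[
 \sup_J\abs P\le(K\abs J/\abs F)^k\sup_F\abs P.
\]
\end{lemma}

Finally, for probability measures $\nu\ll\mu$, let $\Ent(\nu)=\int\log(\mathrm d\nu/\mathrm d\mu)\dd\nu$. Then
\begin{equation}\label{eq:entropy}
 \int\phi\dd\nu\le\Ent(\nu)+\log\int\ee^\phi\dd\mu.
\end{equation}
If $\mu$ satisfies~\eqref{eq:LSI} and $u$ is $1$-Lipschitz with mean zero, then Herbst's argument gives
\begin{equation}\label{eq:Herbst}
 \mu(\abs u>t)\le2\ee^{-t^2/(2\sigma^2)},\qquad t>0.
\end{equation}
Both facts can be found in~\cite[Chapter~5]{BGL}.

\end{document}
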